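\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\title{Gapless sub-wetting layer continuum and its multiphonon tail in quantum dot samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In polar quantum dot samples the Fr\"ohlich coupling transfers electronic spectral weight to energies below the wetting layer. Low-order theory gives a background which is linear in the electronic population and one optical phonon energy wide. Here the term linear in a thermal population is studied to all orders in the coupling, for a realistic or an ideally two-dimensional wetting layer and with no truncation of the electronic states. It is proved that, at any coupling $\alpha>0$ and any positive temperature, the spectral density of every localized orbital has weight in every energy interval. For a nodeless orbital, the occupied weight lying more than $x$ phonon energies below the wetting layer is shown to be $[\Theta\alpha(1+\nu)]^x/\sqrt{x!}$, up to a subexponential factor. Here $\nu$ is the phonon population, and the number $\Theta$ does not depend on the dots. This decay is slower than the Poisson law of the cumulant approximation.
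\end{abstract}

\section{Introduction}

The optical spectra of self-assembled quantum dot (SAQD) samples show a continuous background below the edge of the wetting layer (WL), where only discrete lines might be expected \cite{Toda}. One explanation uses crossed transitions between bound and extended states \cite{Vasanelli,Oulton}.

Kr\'al and Zden\v ek \cite{KZ} proposed that the coupling to dispersionless polar optical phonons contributes as well. They used the Born approximation, one bound state per dot, and a three-dimensional WL with a momentum cutoff. They found a broadening of the bound level and a phonon satellite of the WL. The satellite is linear in the WL population and is confined to the energy interval $(-E_{LO},0)$. They expected that higher orders would extend it to lower energies, and left open the effects of polaron formation and of the WL dimensionality.

Higher satellites of a coupled dot--WL system were later computed in the self-consistent Born approximation \cite{Seebeck}. In the bulk, the cumulant expansion is commonly used for this purpose \cite{Nery,Kandolf}. Such approximations cannot decide whether the spectrum has gaps. For a dot with finitely many levels the exact spectrum consists of delta functions, and the Born continuum is an artifact \cite{Stauber}. On the other hand, virtual transitions to the complete set of levels produce a real broadening in an effective model with quadratic coupling \cite{Muljarov}. The phonon content of the bulk polaron ground state has been computed numerically \cite{Mishchenko}, and rigorous comparisons with models having Poisson statistics have appeared recently \cite{Polzer}.

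The far tail is related to the Urbach rule. Multiphonon absorption tails of bulk crystals were studied long ago \cite{Ioselevich,Gelmont,Kusmartsev}, and the picture of an optimal time-dependent lattice deformation, or instanton, comes from that literature. We have not been able to consult the full texts of refs.~\cite{Ioselevich,Gelmont}, and we claim no priority for a saddle-point estimate of the bulk exponent.

The purpose of this work is to determine the range and the decay of the sub-WL continuum without any approximation in the coupling. We prove that the continuum has no gaps. We also prove its asymptotic law, with the sharp constant and a bound on the remainder, for an arbitrary bounded heterostructure potential. To our knowledge neither statement has been proved before, even in the bulk.

\section{The model of the SAQD sample}

We put $\hbar$, the electron mass and $E_{LO}$ equal to one, and measure energies from the WL edge. The electron position is $r\in\Real^d$, and two geometries are treated together. For $d=3$, the potential describes the WL as a quantum well of finite depth, together with the dots, the substrate and the cap. For $d=2$, the electron moves in an ideally thin WL and the dots are wells in this plane. In both cases
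\[
V(r)=V_b(r)-Z/|r-r_h|,\qquad V_b \text{ bounded},\quad Z\ge0 .
\]
The shape, density and arrangement of the dots are arbitrary. The last term allows for the static field of a heavy hole.

The electron is coupled to the three-dimensional bulk phonons:
\be
H=-\tfrac12\Delta+V+\sum_{\bf q}b^+_{\bf q}b_{\bf q}
+\sum_{\bf q}A_q\left(e^{i{\bf q}\cdot r}b_{\bf q}+e^{-i{\bf q}\cdot r}b^+_{\bf q}\right),
\qquad A_q^2=\frac{2\sqrt2\,\pi\alpha}{\Omega q^2}.
\ee
Here $\Omega$ is the quantization volume and $\alpha>0$ is the Fr\"ohlich constant. The inverse temperature is $\beta\in(0,\infty)$, and $\nu=1/(e^\beta-1)$. No electronic basis is selected, so the orthogonalization of bound and extended states does not arise.

The model is understood as the following limit. We multiply $A_q^2$ by $Q^2/(q^2+Q^2)$ and keep finitely many pairs $\pm{\bf q}\ne0$. We then let the number of modes and $\Omega$ tend to infinity, so that the sum $\sum A_q^2e^{i{\bf q}\cdot r}$ converges boundedly to $\alpha B_Q(r)/\sqrt2$. Finally we let $Q\to\infty$. The kernel $B_Q$ is defined by
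\[
\frac1{|r|}=B_Q(r)+Y_Q(r),\qquad Y_Q(r)=\frac{e^{-Q|r|}}{|r|}.
\]
It is positive definite, satisfies $Q-Q^2|r|/2\le B_Q(r)\le Q$, and increases to $1/|r|$ as $Q\to\infty$.

For two measures we write
\[
D(\mu,\mu')=\iint\frac{\mu(dr)\,\mu'(dr')}{|r-r'|},\qquad D(\mu)=D(\mu,\mu),\qquad U_\mu=\mu*\frac1{|r|}.
\]
The forms $B_Q(\mu,\mu')$ and $Y_Q(\mu,\mu')$ are defined in the same way as $D$.

The spectral density will refer to a normalized orbital $\chi$ with $|\chi(r)|\le Ce^{-|r|/C}$. This may be a bound state of a dot or a wave packet in the WL. Throughout, $C$ denotes constants which may depend on $\alpha,\beta,V,\chi$ and may change from line to line.

\section{Spectral density}

Let $|n\rangle$ be the phonon occupation states, with total phonon number $|n|$ and thermal probabilities $p_n$. In the regularized model, the spectral density for adding an electron to the empty band is the probability measure
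\be
\sigma(dE)=\sum_np_n\langle\chi,n|\,\delta(E+|n|-H)\,|\chi,n\rangle\,dE .
\label{sigma}
\ee
Emission is governed by the density of occupied states. Its expansion in the electronic fugacity $z$ starts with the one-electron initial states. Their energy is $E+|n|$, so the first term is $z\sigma^<$, where
\be
\sigma^<(dE)=e^{-\beta E}\sigma(dE).
\label{kms}
\ee
Thus $z\sigma^<$ is the exact term linear in the population. The Pauli principle and the electron--electron interaction first enter at order $z^2$.

We study the transform $G(t)=\int e^{-tE}\sigma(dE)$ for all $t>0$, using Feynman's elimination of the phonons \cite{Feynman}. Let $\Ex_r$ be the average over Brownian paths $r_s$ starting at $r$, and put
\[
\langle F\rangle=\int dr\,\chi^*(r)\,\Ex_r[\chi(r_t)F].
\]
Since the phonons are dispersionless, any orthonormal set of modes may be used. Suppose that the mode $b$ enters $H$ as $u(r)b+u^*(r)b^+$. Along a fixed path, its evolution operator in the interaction picture is a scalar times $e^{-fb^+}e^{-gb}$, where
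\be
f=\int_0^te^{s}u^*(r_s)\,ds,\qquad g=\int_0^te^{-s}u(r_s)\,ds .
\label{fg}
\ee
The expectation of $e^{-fb^+}e^{-gb}$ in a state with $j$ phonons is $\sum_l\binom jl(fg)^l/l!$. The thermal average of this expression converges absolutely and equals $e^{\nu fg}$. Collecting all the modes and removing the regularization, we get
\be
G(t)=\langle e^S\rangle,\qquad
S=-\int_0^tV(r_s)\,ds+S_0+\lambda D(\rho_1,\rho_2),\qquad
\lambda=\frac{\alpha\nu e^t}{\sqrt2}.
\label{path}
\ee
Here
\[
S_0=\frac{\alpha}{\sqrt2}\iint_{0<s<s'<t}\frac{e^{s-s'}\,ds\,ds'}{|r_s-r_{s'}|},\qquad
\rho_1=\int_0^te^{-s}\delta_{r_s}ds,\qquad
\rho_2=\int_0^te^{s-t}\delta_{r_s}ds .
\]

To justify the limit we need some estimates, which will also be used later. Khas'minskii's lemma \cite{Simon} states that if $F\ge0$ and $\sup_r\Ex_r\int_0^\tau F(r_s)ds\le\frac12$, then $\sup_r\Ex_r\exp\int_0^\tau F(r_s)ds\le2$. For a probability measure $\mu$ we have $\Ex_rU_\mu(r_s)\le Cs^{-1/2}$. Applying the lemma on successive intervals of length $1/(Ca^2)$ gives
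\be
\Ex_r\exp\Bigl(a\int_0^tU_\mu(r_s)\,ds\Bigr)\le2^{1+Ca^2t}.
\label{K1}
\ee
Jensen's inequality in the variable $s$, together with the Markov property, then gives
\be
\Ex_r\exp\Bigl(a\iint_{0<s<s'<t}\frac{ds\,ds'}{|r_s-r_{s'}|}\Bigr)\le2^{1+Ca^2t^3}.
\label{K2}
\ee
Further, $\Ex_rY_Q(r_s)$ is at most $Cs^{-1/2}$, and also at most $(2\pi s)^{-d/2}\int Y_Q=CQ^{1-d}s^{-d/2}$. Using the first bound for $s<Q^{-2}$ and the second otherwise, we get
\be
\Ex_r\int_0^tY_Q(r_s)\,ds\le CQ^{-1}\ln(Q^2t)\qquad(Q^2t\ge2).
\label{K3}
\ee

By (\ref{K1}) and (\ref{K2}), $e^S$ has all moments, uniformly in the starting point. The regularized transforms therefore converge to (\ref{path}) by dominated convergence, and $G(0+)=1$.

We now use the continuity theorem for Laplace transforms. If measures of mass at most one have transforms converging to finite limits for all $t>0$, then they converge vaguely to the unique measure with the limiting transform. This defines the probability measure $\sigma$ of the full model. We note that if all the measures in such a sequence vanish on an open interval, so does the limit.

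\section{The continuum below the wetting layer}

Consider measurable families $\psi=(\psi_s)_{s>0}$ of real normalized functions on $\Real^d$. We define
\be
\Theta_d=\sup_\psi\frac{D(\mu_\psi)}{2\sqrt{K(\psi)}},\qquad
\mu_\psi=\int_0^\infty e^{-s}\psi_s^2\,ds,\qquad
K(\psi)=\int_0^\infty\|\nabla\psi_s\|^2ds .
\label{Theta}
\ee
The hydrogen inequality $\int\psi_s^2/|r-r'|\,dr\le2\|\nabla\psi_s\|$ gives
\be
D(\mu,\psi_s^2)\le2\|\nabla\psi_s\|
\label{hydrogen}
\ee
for every positive measure $\mu$ of mass at most one. Hence $0<\Theta_d<\infty$. The weights lying deeper than $x$ are denoted by
\[
W(x)=\sigma((-\infty,-x]),\qquad W^<(x)=\sigma^<((-\infty,-x]).
\]
The following two statements hold for $d=2,3$, every $\alpha>0$, every $\beta\in(0,\infty)$ and every $V$ of Section 2.

\medskip\noindent
{\bf Theorem 1.} {\it For every orbital $\chi$, the measures $\sigma$ and $\sigma^<$ give positive weight to every nonempty open interval of energies.}

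\medskip\noindent
{\bf Theorem 2.} {\it If $\chi\ge0$, then as $x\to\infty$}
\begin{align}
\ln W(x)&=-\frac x2\ln\frac xe+x\ln[\Theta_d\,\alpha\nu]+O(x^{7/8}\ln^{3/2}x),\label{abs}\\
\ln W^<(x)&=-\frac x2\ln\frac xe+x\ln[\Theta_d\,\alpha(1+\nu)]+O(x^{7/8}\ln^{3/2}x).\label{em}
\end{align}
{\it For any other orbital the right-hand sides remain upper bounds.}

\subsection{A SINGLE ORBITAL: ABSENCE OF GAPS}

A strongly occupied mode of short wavelength lowers the electronic energy by a second-order shift, which can take any value. Such occupations have nonzero thermal probability, so a gap would have to survive every shift. This reasoning resembles the determination of the spectra of random operators \cite{Kunz}. Second-order shifts are also the origin of the quadratic coupling in ref.~\cite{Muljarov}.

Assume that $\sigma(I)=0$ for a nonempty open interval $I$. We shall show that $\sigma=0$, which is impossible.

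\paragraph{Changing the population of one mode.}
Let $u\ne0$ be a smooth, compactly supported function on $\Real^3$, with Fourier transform $\hat u$. In the regularized model take the mode with amplitudes $\hat u({\bf q})/(\Omega A_q{\cal N})$, where ${\cal N}$ normalizes it. As the regularization is removed, the potential of this mode tends boundedly to $u/{\cal N}$, with
\[
{\cal N}^2=\frac1{2\sqrt2\,\pi\alpha}\int|\nabla u|^2d^3r .
\]

Let $\sigma_j$ be the measure (\ref{sigma}) with exactly $j$ phonons in this mode and with the other modes thermal. Then $\sigma\ge(1-e^{-\beta})e^{-\beta j}\sigma_j$. So in the limit each $\sigma_j$ gives zero to all continuous functions with compact support in $I$. The same is true of the Poisson mixture of the $\sigma_j$ with mean ${\cal N}^2$.

Define $f,g$ by (\ref{fg}) with the function $u$. In the mixture, the thermal factor $e^{\nu fg/{\cal N}^2}$ of the mode is replaced by
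\[
\sum_{l\ge0}\frac{(fg)^l}{(l!)^2}=I_0(2\sqrt{fg})
=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\exp(-e^{i\vartheta}g-e^{-i\vartheta}f).
\]
These factors are bounded at fixed $u$ and $t$, so the regularization can be removed as before. We conclude that the measure with transform
\be
G_u(t)=\bigl\langle e^{S}\,e^{-\nu fg/{\cal N}^2}\,I_0(2\sqrt{fg})\bigr\rangle
\label{Gu}
\ee
vanishes on $I$.

\paragraph{Long waves.}
Let $\eta(r)=\eta_1(r/L)$, where $\eta_1$ is real, smooth and compactly supported, and equals one near the origin. Take $u=\eta/2$ and let $L\to\infty$. Then ${\cal N}\to\infty$ and $fg\to\sinh^2(t/2)$ boundedly. By Neumann's addition formula for Bessel functions,
\[
G_u(t)\to G(t)\,I_0(2\sinh(t/2))=G(t)\sum_{j\in\mathbb Z}J_j(1)^2e^{-jt}.
\]
None of the $J_j(1)$ is zero. Therefore
\be
\sigma(I+j)=0\quad\text{for every integer }j .
\label{integer}
\ee

\paragraph{Short waves.}
Fix $L$, $t$ and $c>0$. Let $\xi$ be the first Cartesian coordinate of $r$, and take $u=\frac12ck\,\eta\,e^{ik\xi}$ with $k\to\infty$. Then $fg=O(k^2)$, while ${\cal N}^2$ grows as $k^4$. The middle factor in (\ref{Gu}) thus tends uniformly to one. The last factor is the average over $\vartheta$ of $e^{X_k}$, where
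\[
X_k=-ck\int_0^t\eta(r_s)\cos\varphi_s\,ds,\qquad\varphi_s=k\xi_s+\vartheta+is .
\]

Let $\gamma(s,r)$ be smooth and bounded, with bounded derivatives. It\^o's formula for $\gamma e^{\pm ik\xi}$ shows that $\frac12k^2\int_0^t\gamma e^{\pm ik\xi_s}ds$ is $O(k)$ in $L^2$ of the path measure. Hence
\be
\int_0^t\gamma(s,r_s)\,e^{\pm ik\xi_s}ds\to0\quad\text{boundedly and in probability.}
\label{osc}
\ee
It\^o's formula for $\eta\cos\varphi$ gives
\[
X_k=\int_0^th_k\cdot dr_s+2c\int_0^t\partial_\xi\eta\,\sin\varphi_s\,ds+O(1/k),\qquad
h_k=2c\,\eta\sin\varphi_s\,{\bf e}_\xi+O(1/k).
\]
Here ${\bf e}_\xi$ is the unit vector along $\xi$, and both error terms are uniform in the path.

For a bounded complex integrand $h$ put ${\cal E}(h)=\exp(\int h\cdot dr_s-\frac12\int h\cdot h\,ds)$. This variable has mean one, and each of its moments is bounded in terms of $\sup|h|$ and $t$. Since $2\sin^2\varphi=1-\cos2\varphi$, it follows from (\ref{osc}) that
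\[
e^{X_k}/{\cal E}(h_k)\to\exp\Bigl(c^2\int_0^t\eta(r_s)^2ds\Bigr)
\]
boundedly and in probability. For a smooth deterministic function $\ell(s)$, again by (\ref{osc}),
\[
\Ex_r[{\cal E}(h_k){\cal E}(\ell)]
=\Ex_r\Bigl[{\cal E}(h_k+\ell)\exp\int_0^th_k\cdot\ell\,ds\Bigr]\to1 .
\]
The variables ${\cal E}(\ell)$ span a dense subspace of $L^2$, so ${\cal E}(h_k)\to1$ weakly in $L^2$.

The variable $\chi(r_t)e^S$ has all moments. We may therefore take the limit at fixed $r$ and $\vartheta$, and then integrate by dominated convergence:
\[
G_u(t)\to\Bigl\langle e^S\exp\Bigl(c^2\int_0^t\eta(r_s)^2ds\Bigr)\Bigr\rangle .
\]
As $L\to\infty$ this tends to $e^{c^2t}G(t)$, which is the transform of $\sigma$ shifted down by $c^2$. Both limits preserve the vanishing on $I$, so $\sigma(I+c^2)=0$.

The same argument applies to each interval in (\ref{integer}). The intervals $I+j+c^2$ cover the real line, so $\sigma=0$. This contradiction, together with (\ref{kms}), proves Theorem 1.

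\subsection{PHONON SATELLITES OF HIGH ORDER}

Write $\Theta=\Theta_d$. We shall prove that, for $\chi\ge0$ and $t\to\infty$,
\be
\ln G(t)=\Theta^2\lambda^2+O(t\lambda^{3/2}).
\label{main}
\ee
Recall that $\lambda$ is proportional to $e^t$, and take $t$ large from now on.

The method is related to the treatments of the strongly coupled polaron in refs.~\cite{DV,LT}. Time-dependent variational problems similar to (\ref{Theta}) occur in ref.~\cite{Chen}. In the present case the large parameter comes from the depth in energy, while $\alpha$ stays fixed. We use the notation
\[
{\sf e}(F)=\sup_{\|\phi\|=1}\Bigl[\int F\phi^2-\tfrac12\|\nabla\phi\|^2\Bigr]
\]
for the binding energy in the potential $-F$.

\paragraph{Upper bound.}
Here we replace $\chi$ by $|\chi|$, which can only increase $G$. Choose
\[
Q=\lambda^{5/3},\qquad p'=\lambda^{1/2},\qquad 1/p+1/p'=1,
\]
and write $\|\mu\|_Q^2=B_Q(\mu,\mu)$. Put
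\[
\rho=\tfrac12(\rho_1+\rho_2)=\int_0^tw(s)\delta_{r_s}ds,\qquad w(s)=\tfrac12(e^{-s}+e^{s-t}).
\]
Positive definiteness gives $B_Q(\rho_1,\rho_2)\le\|\rho\|_Q^2$. Therefore $S\le\lambda\|\rho\|_Q^2+R$, where
\[
R=-\int_0^tV(r_s)\,ds+S_0+\lambda Y_Q(\rho_1,\rho_2).
\]

We estimate $\langle e^{p'R}\rangle$ by H\"older's inequality with three equal exponents. The first two terms of $R$ are covered by (\ref{K1}) and (\ref{K2}). For the third term we use
\[
Y_Q(\rho_1,\rho_2)\le2\int_0^\infty ds\,e^{-s}\int_s^{s+t}Y_Q(r_{s'}-r_s)\,ds'.
\]
By Jensen's inequality in $s$, its contribution is controlled by $\Ex_0\exp(6p'\lambda\int_0^tY_Q(r_s)ds)$. This is at most 2, by (\ref{K3}) and Khas'minskii's lemma, because $p'\lambda t/Q\to0$. Thus $\ln\langle e^{p'R}\rangle\le Cp'^2t^3$. With $\lambda'=p\lambda$, H\"older's inequality gives
\be
\ln G\le p^{-1}\ln\langle e^{\lambda'\|\rho\|_Q^2}\rangle+C\lambda^{1/2}t^3 .
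\label{holder}
\ee

Paths leaving the ball of radius $\lambda^3$ have weight at most $Ce^{-\lambda^3/C}$, while $\lambda'\|\rho\|_Q^2\le2\lambda^{8/3}$. They contribute less than one to the average in (\ref{holder}).

For the remaining paths we approximate $\rho$ by Maurey's sampling argument \cite{Pisier}. We first move the mass of $\rho$ to the nearest points of the lattice $Q^{-2}\mathbb Z^d$. This changes $\rho$ by at most one in norm, since $\|\delta_r-\delta_{r'}\|_Q^2\le Q^2|r-r'|$. We then draw $m=\lceil\lambda^{4/3}\rceil$ independent points from the normalized lattice measure and give each the mass $(1-e^{-t})/m$. The mean square error of this sampling is at most $Q/m$.

Consequently there is a set ${\cal M}$ of measures, independent of the path, with $\ln|{\cal M}|\le Cmt$, such that $\|\rho-\mu\|_Q^2\le C\lambda^{1/3}$ for some $\mu\in{\cal M}$. It follows that
\be
e^{\lambda'\|\rho\|_Q^2}\le e^{C\lambda^{4/3}}\sum_{\mu\in{\cal M}}
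\exp\bigl(2\lambda'B_Q(\rho,\mu)-\lambda'\|\mu\|_Q^2\bigr).
\label{net}
\ee

For fixed $\mu$ we have $2\lambda'B_Q(\rho,\mu)=\int_0^tF_s(r_s)ds$, with the bounded potential $F_s=2\lambda'w(s)B_Q*\mu$. By the Feynman--Kac and Trotter formulas,
\[
\Bigl\langle\exp\int_0^tF_s(r_s)ds\Bigr\rangle\le\exp\int_0^t{\sf e}(F_s)\,ds .
\]
Choose a piecewise constant family $\psi_s$ which attains the last integral to within one. Put $\rho_\psi=\int_0^tw\psi_s^2ds$ and $K_t=\int_0^t\|\nabla\psi_s\|^2ds$. We have
\[
2B_Q(\rho_\psi,\mu)-\|\mu\|_Q^2\le\|\rho_\psi\|_Q^2\le D(\rho_\psi).
\]
The average of each term of the sum in (\ref{net}) is therefore at most $\exp(1+\lambda'D(\rho_\psi)-K_t/2)$.

We now split $\rho_\psi=\frac12(\mu_a+\mu_b)+\mu_c$, where
\[
\mu_a=\int_0^{t/2}e^{-s}\psi_s^2ds,\qquad
\mu_b=\int_{t/2}^te^{s-t}\psi_s^2ds,\qquad
\mu_c=\tfrac12\int_0^t\min(e^{-s},e^{s-t})\,\psi_s^2ds .
\]
Each half of the family, the second one reversed in time, can be continued to infinite time at an arbitrarily small cost in $K$. So (\ref{Theta}) bounds $D(\mu_a)$ and $D(\mu_b)$, and by convexity
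\[
D(\tfrac12(\mu_a+\mu_b))\le\tfrac12D(\mu_a)+\tfrac12D(\mu_b)\le\Theta\sqrt{2K_t}.
\]
The rest of $D(\rho_\psi)$ is at most $2D(\mu_c,\rho_\psi)$. By (\ref{hydrogen}) and the Schwarz inequality this is at most $Ce^{-t/2}\sqrt{K_t}$. Maximizing over $K_t$, we obtain
\[
\lambda'D(\rho_\psi)-K_t/2\le\lambda'^2(\Theta+Ce^{-t/2})^2 .
\]
Since $p=1+O(\lambda^{-1/2})$, equations (\ref{holder}) and (\ref{net}) give $\ln G\le\Theta^2\lambda^2+C\lambda^{3/2}$.

\paragraph{Lower bound.}
Let $\chi\ge0$. Choose the origin so that $\chi$ has a positive integral over the unit ball $\Ball$.

Under a dilation of all the $\psi_s$, the quantity $D(\mu_\psi)$ scales as an inverse length and $K$ as its square. Hence $\sup_\psi[\lambda D(\mu_\psi)-K(\psi)]=\Theta^2\lambda^2$. Take a family which attains this value to within one. By the Riesz and P\'olya--Szeg\H o inequalities \cite{LL}, symmetric decreasing rearrangement does not lower $D$ and does not raise $K$. We may thus assume that $\mu=\mu_\psi$ and $U=U_\mu$ are symmetric decreasing. Using $\psi_s$ as trial functions, we get
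\be
2\Lambda-\lambda D(\mu)\ge\Theta^2\lambda^2-1,\qquad
\Lambda=\int_0^\infty{\sf e}(\lambda e^{-s}U)\,ds .
\label{trial}
\ee
The function ${\sf e}(aU)$ is nondecreasing in $a$. By (\ref{hydrogen}) it lies between $0$ and $2a^2$.

In (\ref{path}) we use $V\le C$ and $S_0\ge0$. We keep only the first half of the path in $\rho_1$ and the second half in $\rho_2$. Let $\Pi_y$ be the measure on half-paths which start with weight $\chi$ and end at $y$. For a half-path put $\varrho=\int_0^{t/2}e^{-s}\delta_{r_s}ds$. Reversing time in the second half gives, for every $Q$,
\[
G\ge e^{-Ct}\int dy\iint d\Pi_y\,d\Pi_y'\;e^{\lambda B_Q(\varrho,\varrho')}.
\]
We insert the identity
\[
B_Q(\varrho,\varrho')=B_Q(\varrho-\mu,\varrho'-\mu)+B_Q(\varrho,\mu)+B_Q(\varrho',\mu)-\|\mu\|_Q^2 .
\]
If the half-paths are weighted by $e^{\lambda B_Q(\varrho,\mu)}d\Pi_y$, they remain independent and identically distributed. The mean of the first term is then a squared norm, and Jensen's inequality allows us to drop it. Letting $Q\to\infty$, we find
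\be
G\ge e^{-Ct-\lambda D(\mu)}\int v(y)^2dy,\qquad
v(y)=\int d\Pi_y\,\exp\Bigl(\lambda\int_0^{t/2}e^{-s}U(r_s)ds\Bigr).
\label{reflect}
\ee

Divide $[0,t/2]$ into $n=\lceil t\lambda^{1/2}/2\rceil$ intervals of equal length $\tau$, so that $\frac12\lambda^{-1/2}\le\tau\le\lambda^{-1/2}$. In the $j$-th interval we discard the potential during an initial time $\tau^2$. During the remaining time we lower it to $a_jU$, with $a_j=\lambda e^{-j\tau}$. The free heat kernel at time $\tau^2$ is at least $e^{-8\lambda}$ on $\Ball\times\Ball$. With $H_j=-\frac12\Delta-a_jU$, we therefore have
\be
\int_\Ball v\ge\Bigl(\int_\Ball\chi\Bigr)\prod_{j=1}^n
e^{-8\lambda}\bigl(1_\Ball,\,e^{-(\tau-\tau^2)H_j}1_\Ball\bigr).
\label{product}
\ee

Let $\phi_j\ge0$ be the normalized Dirichlet ground state of $H_j$ in $\Ball$, and let $\epsilon_j$ be its energy. Let $\phi_0$ and $\epsilon_0$ be the same quantities without the potential. We need two properties of $\phi_j$.

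First, $\epsilon_j\le\epsilon_0-{\sf e}(a_jU)$. To see this, take a normalized $\phi$ and integrate the energy of $\phi_0(r-y)\phi(r)$ over $y$. The result is $(\phi,H_j\phi)+\epsilon_0$, while the squared norms integrate to one. So some unit ball supports a function whose Rayleigh quotient does not exceed this value. Since $U$ is symmetric decreasing, rearrangement moves that function into $\Ball$ without raising the quotient.

Second, $\phi_j\le C\lambda^{d/2}$. This follows from the Feynman--Kac formula for $\phi_j$ over the time $\lambda^{-2}$, on using the Schwarz inequality, (\ref{K1}) and $\epsilon_j\le\epsilon_0$.

By these two properties, the scalar product in (\ref{product}) is at least
\[
C^{-1}\lambda^{-d}\exp\bigl[(\tau-\tau^2)({\sf e}(a_jU)-\epsilon_0)\bigr].
\]
Monotonicity of ${\sf e}$ gives
\[
\tau\sum_{j=1}^n{\sf e}(a_jU)\ge\int_\tau^{t/2}{\sf e}(\lambda e^{-s}U)\,ds
\ge\Lambda-C\lambda^2(\tau+e^{-t}).
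\]
Since $\Lambda\le\lambda^2$ and $n\lambda\le Ct\lambda^{3/2}$, we obtain $\ln\int_\Ball v\ge\Lambda-Ct\lambda^{3/2}$. We insert this into (\ref{reflect}), using $\int v^2\ge(\int_\Ball v)^2/|\Ball|$. Together with (\ref{trial}) this gives $\ln G\ge\Theta^2\lambda^2-Ct\lambda^{3/2}$, and (\ref{main}) is proved.

\paragraph{Return to the energy variable.}
With $b=\Theta\alpha\nu$, equation (\ref{main}) reads
\be
\ln G(t)=\tfrac12b^2e^{2t}+O(te^{3t/2}).
\label{Gb}
\ee
Put $\Phi(x)=x\ln b-\frac x2\ln\frac xe$. In the inequality $W(x)\le e^{-tx}G(t)$ choose $b^2e^{2t}=x$. This gives $\ln W(x)\le\Phi(x)+Cx^{3/4}\ln x$, and it uses only the upper bound on $G$.

For the converse put $y=b^2e^{2t}$, and consider the probability measure $e^{-tE}\sigma(dE)/G(t)$. By (\ref{Gb}), the logarithm of the mean of $e^{\kappa(-E-y)}$ in this measure is
\[
\tfrac12y(e^{2\kappa}-1-2\kappa)+O(y^{3/4}\ln y),\qquad|\kappa|\le1 .
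\]
For $\kappa=\pm y^{-1/8}\ln^{1/2}y$ this is at most $C_1y\kappa^2$, with a fixed constant $C_1$. Let $\delta=(C_1+1)y|\kappa|$. By the exponential Chebyshev inequality, the interval $|E+y|\le\delta$ has probability at least $1-2e^{-y\kappa^2}\ge\frac12$.

For large $x$ we can choose $y$ so that $y-\delta=x$. Then
\[
\ln W(x)\ge\ln\tfrac12+\ln G(t)-t(y+\delta)\ge\Phi(y)-C\delta\ln y\ge\Phi(x)-Cx^{7/8}\ln^{3/2}x .
\]
This proves (\ref{abs}). The transform of $\sigma^<$ is $G(t+\beta)$, which obeys (\ref{Gb}) with $b$ replaced by $be^\beta=\Theta\alpha(1+\nu)$. The same argument gives (\ref{em}) and completes the proof of Theorem 2.

\subsection{THE CONSTANT AND THE COMPARISON WITH APPROXIMATIONS}

For a lower bound on $\Theta_d$, let $\psi_s^2$ be a Gaussian with variance $e^s$ in each direction. Then $K=d/4$ and $D(\psi_s^2,\psi_{s'}^2)=c_d(e^s+e^{s'})^{-1/2}$, where $c_3=\sqrt{2/\pi}$ and $c_2=\sqrt{\pi/2}$. Integration over $s$ and $s'$ gives
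\[
\Theta_d\ge\frac{4c_d}{5\sqrt d}\bigl[\sqrt2-\ln(1+\sqrt2)\bigr].
\]

For an upper bound, let $-P_d$ be the minimum of the Pekar functional $\frac12\|\nabla\phi\|^2-D(\phi^2)/\sqrt2$ over normalized $\phi$. By scaling, $D(\phi^2)\le2\sqrt{P_d}\,\|\nabla\phi\|$. The triangle inequality for $D^{1/2}$ and H\"older's inequality give
\[
D(\mu_\psi)\le2\sqrt{P_d}\Bigl(\int_0^\infty e^{-s}\|\nabla\psi_s\|^{1/2}ds\Bigr)^2
\le2\sqrt{P_d}\,(3/4)^{3/2}\sqrt K .
\]
With the published numerical values $P_3=0.108513$ \cite{Miyake} and $P_2=0.4047$ \cite{Wu}, we obtain
\be
0.196<\Theta_3<0.214,\qquad0.377<\Theta_2<0.414 .
\ee
The dimensionality of the WL thus changes the constant, but not the form of the law.

By Stirling's formula, (\ref{em}) says that
\[
W^<(x)=\frac{[\Theta_d\,\alpha(1+\nu)]^x}{\sqrt{\Gamma(x+1)}}\,e^{o(x)} .
\]
The square root is lost in the usual simplifications. If the phonon momenta are cut off, the kernel is bounded and $\ln G\le Ce^t$. The same bound holds in the lowest cumulant approximation for $V=0$, in which $S$ is replaced by its Brownian mean. Choosing $t=\ln x$, we find in both cases $\ln W^<(x)\le-x\ln x+Cx$. These descriptions therefore overestimate the leading exponent by a factor of at least two.

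Theorem 2 persists if a hole, frozen in an orbital of bounded density, is also coupled to the phonons. The Coulomb potential of this density is bounded, so $S$ changes by at most $Ce^t$, which is within the error in (\ref{main}). With $\chi\ge0$ equal to the hole envelope, (\ref{abs}) then describes the interband absorption tail.

The GaAs parameters of ref.~\cite{KZ} correspond to $\alpha\approx0.071$, so that $\Theta_3\alpha$ lies between about $0.014$ and $0.015$. At 10\,K one has $\nu\approx e^{-42}$. The constant in (\ref{abs}) is then negligible, while that in (\ref{em}) has its zero-temperature value. In a cold sample the deep satellites belong to emission.

\section{Conclusions}

At any positive temperature, the Fr\"ohlich coupling alone produces spectral weight in every energy interval below the wetting layer. For the term linear in a thermal population, this confirms the expectation of ref.~\cite{KZ} that the continuum extends beyond one phonon energy. Its tail falls as the inverse square root of a factorial, with a constant which does not depend on the dots. Polaron effects are included to all orders, for both a realistic and an ideally thin wetting layer.

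Several questions are not settled here. Theorem 1 does not exclude sharp lines on top of the continuum, and it gives no line widths. Theorem 2 is asymptotic and does not fix the intensities of the first few satellites. Both theorems use the parabolic band and the dispersionless phonons down to arbitrarily short wavelengths. Nonthermal populations, and the terms of higher order in the population, where the carrier--carrier coupling enters, remain to be studied.

\begin{thebibliography}{99}
\bibitem{Toda} Y. Toda, O. Moriwaki, M. Nishioka and Y. Arakawa, Phys. Rev. Lett. {\bf 82}, 4114 (1999).
\bibitem{Vasanelli} A. Vasanelli, R. Ferreira and G. Bastard, Phys. Rev. Lett. {\bf 89}, 216804 (2002).
\bibitem{Oulton} R. Oulton et al., Phys. Rev. B {\bf 68}, 235301 (2003).
\bibitem{KZ} K. Kr\'al and P. Zden\v ek, {\it Sub-wetting layer continuum states in quantum dot samples}, arXiv:cond-mat/0209091.
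\bibitem{Seebeck} J. Seebeck, T. R. Nielsen, P. Gartner and F. Jahnke, Phys. Rev. B {\bf 71}, 125327 (2005).
\bibitem{Nery} J. P. Nery et al., Phys. Rev. B {\bf 97}, 115145 (2018).
\bibitem{Kandolf} N. Kandolf, C. Verdi and F. Giustino, arXiv:2202.05365.
\bibitem{Stauber} T. Stauber, R. Zimmermann and H. Castella, Phys. Rev. B {\bf 62}, 7336 (2000).
\bibitem{Muljarov} E. A. Muljarov and R. Zimmermann, Phys. Rev. Lett. {\bf 98}, 187401 (2007).
\bibitem{Mishchenko} A. S. Mishchenko, N. V. Prokof'ev, A. Sakamoto and B. V. Svistunov, Phys. Rev. B {\bf 62}, 6317 (2000).
\bibitem{Polzer} S. Polzer, {\it Stochastic ordering in regular polaron models}, arXiv:2612.31571.
\bibitem{Ioselevich} A. S. Ioselevich, Sov. Phys. JETP {\bf 54}, 800 (1981).
\bibitem{Gelmont} B. L. Gel'mont, V. I. Perel' and I. N. Yassievich, Fiz. Tverd. Tela {\bf 25}, 727 (1983).
\bibitem{Kusmartsev} F. V. Kusmartsev, Phys. Rev. B {\bf 43}, 1345 (1991).
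\bibitem{Feynman} R. P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\bibitem{Simon} B. Simon, Bull. Amer. Math. Soc. {\bf 7}, 447 (1982).
\bibitem{Kunz} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf 36}, 505 (1983).
\bibitem{LT} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. {\bf 183}, 511 (1997).
\bibitem{Chen} X. Chen, Y. Hu, J. Song and F. Xing, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 51}, 1529 (2015).
\bibitem{Pisier} G. Pisier, {\it Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--81).
\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, 2001).
\bibitem{Miyake} S. J. Miyake, J. Phys. Soc. Jpn. {\bf 38}, 181 (1975).
\bibitem{Wu} X. Wu, F. M. Peeters and J. T. Devreese, Phys. Rev. B {\bf 31}, 3420 (1985).
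\end{thebibliography}
\end{document}
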